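\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sval}{sval}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\proj}{proj}
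\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Pointwise Operations and Distance Estimation\\ in Algebraic Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If two properties of functions on $\F_2^n$ are testable, is their sum or their disjunction testable, and at what cost? We show that the testable linear-invariant properties are closed under every pointwise operation, and that the distance to the resulting property can be estimated with a number of queries independent of $n$.

The proof uses no strong regularity lemma, and its cost is polynomial in the constant of the inverse theorem for the Gowers norms. In particular, for properties defined by finitely many forbidden patterns of complexity at most two, pointwise operations and distance estimation are only polynomially more expensive than searching for the patterns. Over $\F_p$ the blowup is quasi-polynomial for every complexity below $p$. The main tool is a theorem that extends low-degree polynomials from a random subspace while nearly preserving an arbitrary local score.

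We also show that an exponential blowup is unavoidable for general adaptive testers, and that sums and disjunctions with unboundedly many terms can destroy testability.
\end{abstract}

\section{Introduction}

A property tester~\cite{RS96,GGR98} reads a few values of a very large function $f$ and decides whether $f$ has a property $\cP$ or differs from every member of $\cP$ on an $\eps$ fraction of the domain. The property is \emph{testable} if the number of values read depends only on $\eps$. A \emph{distance estimator}~\cite{PRR06} solves a harder task: it approximates the distance from $f$ to $\cP$ to within $\eps$, however large that distance is.

The first testers were algebraic, beginning with the linearity test of Blum, Luby and Rubinfeld~\cite{BLR93}. Kaufman and Sudan~\cite{KS08} identified invariance under linear maps as the feature that these examples share. Which linear-invariant properties are testable is now largely understood. Following~\cite{Gre05,BCSX11,BGS15,BFHHL13}, Tidor and Zhao~\cite{TZ22} characterized those with oblivious one-sided testers. Yoshida~\cite{Yos14} characterized the affine-invariant properties with two-sided testers, and Hatami and Lovett~\cite{HL13} proved that every testable affine-invariant property has a distance estimator.

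These general theorems rest on strong arithmetic regularity lemmas, whose bounds are of tower type or worse. So even when a property is testable with $\poly(1/\eps)$ queries, they give no reasonable bound for estimating the distance to it, or for testing other properties built from it.

\subsection{Motivation for pointwise operations}

Chen, Sudan and Xie~\cite{CSX11} proposed to study algebraic properties by assembling them from simple pieces. This requires knowing what the assembly does to testability. Unions are harmless~\cite{GGR98}. For intersections and differences they gave sufficient conditions, one of which is that a piece be tolerantly testable. They also asked about operations on the \emph{values} of functions: when do sums and disjunctions preserve testability, and how much do they increase the query complexity? They answered this for disjunctions of linear functions.

All such operations have a common form. Given properties $\cP_1,\dots,\cP_m$ and a map $\Gamma$ on their values, let
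\[
\Gamma(\cP_1,\dots,\cP_m)=\{x\mapsto\Gamma(g_1(x),\dots,g_m(x)) : g_i\in\cP_i\}.
\]
The difficulty is that a tester sees only $f$. The functions $g_i$ are a hidden witness, and witnesses found on different small subspaces need not fit together.

Distance estimation has the same difficulty, with the nearest member of $\cP$ as the witness. So does \emph{nondeterministic testing}, where $m=1$ and $\Gamma$ forgets a coordinate. For dense graphs these problems were treated by Fischer and Newman~\cite{FN07} and by Lov\'asz and Vesztergombi~\cite{LV13}. Their quantitative side has been studied since; see~\cite{GKS23} and the survey~\cite{GS25}.

\subsection{Our results}

\paragraph{Closure under pointwise operations}
If $\cP_1,\dots,\cP_m$ are testable linear-invariant properties over $\F_2$, then for every $\Gamma$ the property $\Gamma(\cP_1,\dots,\cP_m)$ is testable, and it has a distance estimator (Theorem~\ref{thm:closure}). The given testers may be adaptive and two-sided. The same holds for affine-invariant properties over every prime field. Thus nondeterminism does not enlarge the class of testable algebraic properties. To our knowledge, closure was previously available only in special cases, such as subspace-hereditary operands, where testability follows from~\cite{TZ22}.

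\paragraph{A polynomial bound on the blowup}
Our main quantitative result is Theorem~\ref{thm:main}. To describe it, suppose that each $\cP_i$ is defined by finitely many forbidden patterns of complexity at most $d$. Suppose also that every function $\frac{\eps}{4m}$-far from $\cP_i$ contains one of these patterns with density at least $\rho$, so that $O(1/\rho)$ random samples find it. Then the distance to $\Gamma(\cP_1,\dots,\cP_m)$ can be estimated to within $\eps$ with
\[
\big(1/\delta_d(c\,\eps\rho^2)\big)^{O(1)}
\]
queries. Here $c>0$ is a constant and $\delta_d(\cdot)$ is the correlation guaranteed by the inverse theorem for the $U^{d+1}$ norm. Already for $m=1$ and $\Gamma$ the identity, this replaces the regularity-type loss in~\cite{HL13} by a polynomial in $1/\delta_d$.

With the known inverse theorems the bound is $\poly(1/\eps\rho)$ for $d\le 2$ in every characteristic, and quasi-polynomial in $1/\eps\rho$ for all $d<p$. A polynomial bound for every $d$ would follow from a polynomial inverse theorem, which we do not prove. As examples over $\F_2$, $\poly(1/\eps)$ queries suffice to estimate the distance to each of the following:
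\begin{itemize}
\item triangle-freeness;
\item being a union of $m$ sum-free sets, for fixed $m$;
\item being the sum of a triangle-free function and a polynomial of any fixed degree.
\end{itemize}

\paragraph{Optimizing over colorings}
Both results come from Theorem~\ref{thm:opt}. It says that the maximum, over all colorings of the domain, of a linear combination of pattern densities can be estimated with $(1/\delta_d)^{O(1)}$ queries. This is an arithmetic counterpart of the sampling theorems for partition problems~\cite{GGR98} and dense constraint satisfaction~\cite{ADKK03}.

\paragraph{Lower bounds}
A polynomial relation between testing and estimation cannot hold for arbitrary testers. For every odd $r\ge3$ we give an affine-invariant property that is testable with $\poly(r/\eps)$ adaptive queries, while estimating the distance to it within $1/10$, or testing one of its projections, takes $\Omega(2^{r/2})$ queries (Theorem~\ref{thm:lower}). The number of operands must also stay bounded: there is a testable affine-invariant property whose additive and disjunctive closures are both untestable (Proposition~\ref{prop:unbounded}). Together with Theorem~\ref{thm:closure}, this answers the qualitative closure questions of~\cite{CSX11} for linear-invariant properties.

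\subsection{Techniques}

We first replace an arbitrary witness by one that is computed, point by point, from $f$ and a short list of polynomials. This combines the inverse theorem with a boosting argument in the style of Trevisan, Tulsiani and Vadhan~\cite{TTV09}. As in~\cite{HL13}, we then restrict to a random subspace. There the polynomial witnesses are few enough that one small sample evaluates all of them, a standard use of the union bound~\cite{GGR98}.

What remains is to show that a polynomial witness on a random subspace extends to the whole space with almost the same score. Arguments of this kind normally regularize the polynomials, and that is the source of their bounds. We instead add one dimension at a time. Extending a polynomial of degree $d$ from a hyperplane in a new direction $v$ means choosing its derivative along $v$, which is an optimization problem of degree $d-1$. By induction, it suffices to solve that problem on a much smaller random subspace $U$. If $v$ were \emph{inside} the hyperplane, the polynomial we already have would solve it. The polynomial can restrict to $U$ in only a few ways, so for almost all hyperplanes the directions outside do as well on average as the directions inside.

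Induction over hyperplanes was used for low-degree testing in~\cite{BKSSZ10}, and splitting off a derivative is the usual recursion in Reed--Muller decoding, as in~\cite{GKZ08}. The comparison of inside and outside directions is what lets us handle an arbitrary score, with no uniqueness of the best polynomial.

\section{Preliminaries}

Fix a prime $p$ and write $\F=\F_p$ and $V=\F^n$. All vector spaces are finite-dimensional over $\F$, all alphabets are finite, and unqualified random choices are uniform. Constants may depend on $p$.

A property $\cP$ specifies, for each $n$, a nonempty set of functions $\F^n\to\cR$. It is \emph{linear-invariant} (\emph{affine-invariant}) if it is closed under composition with invertible linear (affine) maps. We write $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$, and call $f$ \emph{$\eps$-far} from $\cP$ if $\dist(f,\cP)\ge\eps$.

An \emph{$\eps$-tester} accepts each member of $\cP$, and rejects each $\eps$-far function, with probability at least $2/3$. An \emph{$\eps$-estimator} outputs a number within $\eps$ of $\dist(f,\cP)$ with probability at least $2/3$. Both may be adaptive and may know $n$. We call $\cP$ \emph{testable} (\emph{estimable}) if for each $\eps\in(0,1]$ there is such an algorithm whose number of queries is bounded independently of $n$. An $\eps/3$-estimator gives an $\eps$-tester.

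\begin{defn}[Patterns]
A \emph{pattern} $\Pi$ of \emph{size} $q\ge1$ over an alphabet $\cA$ consists of linear forms $L_1,\dots,L_\ell$ in $q$ variables, where $0\le\ell\le q$, and sets $\sigma_0,\dots,\sigma_\ell\subseteq\cA$. The forms must be nonzero and pairwise non-proportional. The \emph{density} of $\Pi$ in $h:V\to\cA$ is
\[
\den_\Pi(h)=\Pr_{x\in V^q}\big[h(0)\in\sigma_0\text{ and }h(L_i(x))\in\sigma_i\text{ for }1\le i\le\ell\big].
\]
The pattern has \emph{complexity at most $d$} if, for each $i$, the other forms can be divided into at most $d+1$ classes, none of which has $L_i$ in its span. We always take $d\ge1$.
\end{defn}

This is the Cauchy--Schwarz complexity of Green and Tao~\cite{GT10}. The triple $(x,y,x+y)$ has complexity one, and the vertices of a three-dimensional cube have complexity two.

A \emph{$(q,d)$-statistic} is a finite sum $\Lambda=\sum_\Pi\alpha_\Pi\den_\Pi$ with real coefficients, over patterns of size $q$ and complexity at most $d$. Its \emph{norm} is $\sum_\Pi|\alpha_\Pi|$. Constants are statistics, by taking $\ell=0$. Placing two patterns on disjoint sets of variables multiplies their densities and does not raise the complexity. Hence a product of two $(q,d)$-statistics is a $(2q,d)$-statistic, whose norm is at most the product of the norms.

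\begin{defn}[Separators]
Fix $n$ and $0<\rho\le1$. A \emph{$(q,d,\rho)$-separator for $\cP$ at distance $\eps$} is a $(q,d)$-statistic $\Lambda$ of norm at most $1$, with a threshold $\theta\in[-1,1]$, such that $\Lambda\le\theta$ on $\cP$ and $\Lambda\ge\theta+\rho$ on all functions $\eps$-far from $\cP$.
\end{defn}

A map $g$ from $V$ to an abelian group has \emph{degree at most $d$} if $D_{y_0}\cdots D_{y_d}g=0$ for all $y_0,\dots,y_d$, where $D_yg(x)=g(x+y)-g(x)$. For real-valued $h$ the Gowers norm is given by
\[
\|h\|_{U^{d+1}}^{2^{d+1}}=\E_{x,y_0,\dots,y_d}\ \prod_{S\subseteq\{0,\dots,d\}}h\Big(x+\sum_{i\in S}y_i\Big).
\]
We use two known facts about it.

\begin{fact}[\cite{GT10,GW10}]\label{fact:vn}
If $L_1,\dots,L_\ell$ have complexity at most $d$ and $h_1,\dots,h_\ell:V\to[-1,1]$, then $|\E_x\prod_ih_i(L_i(x))|\le\min_i\|h_i\|_{U^{d+1}}$.
\end{fact}

\begin{fact}[Inverse theorem \cite{BTZ10,TaoZ12}]\label{fact:inv}
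For every $d\ge1$ and $\zeta\in(0,1]$ there is $\delta_d(\zeta)\in(0,\zeta]$ with the following property. For every $n$ and every $h:V\to[-1,1]$ with $\|h\|_{U^{d+1}}\ge\zeta$, some $P:V\to\Z/p^d\Z$ of degree at most $d$ satisfies $|\E_xh(x)e^{2\pi iP(x)/p^d}|\ge\delta_d(\zeta)$.
\end{fact}

The theorem is usually stated for polynomials with values in $\mathbb{R}/\Z$. After subtracting a constant, these take values in $p^{-d}\Z/\Z$~\cite[Lemma 1.7]{TaoZ12}. Parseval's identity gives $\delta_1(\zeta)=\zeta^2$. Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2} proved that one can take $\delta_2(\zeta)=(\zeta/2)^{O(1)}$. Mili\'cevi\'c~\cite{Mil26} obtained $\delta_d(\zeta)=\exp(-\log^{O_d(1)}(3/\zeta))$ for $d<p$. A polynomial bound for $d=3$ has recently been announced~\cite{U4}.

\section{Basic theory of witnesses}

This section collects three preparatory statements. Their proofs follow familiar lines and appear in the appendices.

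\subsection{Testers}

Separators are fully general, if one accepts an exponentially small gap.

\begin{prop}\label{prop:sep}
Let $\cP$ be affine-invariant, or let $p=2$ and $\cP$ be linear-invariant. Suppose that $\cP$ has an $\eps$-tester making $q\ge1$ queries. Then for all $n\ge n_0(q,|\cR|)$ it has a $(q+1,\,q,\,|\cR|^{-q}/6)$-separator at distance $\eps$.
\end{prop}

\subsection{Random subspaces}

\begin{prop}\label{prop:sample}
Let $\psi:V^t\to[0,1]$, and let $W$ be a random $k$-dimensional subspace of $V$. Then
\[
\E_W\Big|\E_{x\in W^t}\psi(x)-\E_{x\in V^t}\psi(x)\Big|\le2^{t+1-k/2}.
\]
\end{prop}

\subsection{Polynomial witnesses}\label{sec:recipes}

Let $X$ be a vector space, let $f:X\to\cR$, and let $\cA=\cR\times\cS$. A \emph{coloring} is a map $g:X\to\cS$. A \emph{soft coloring} $\pi$ consists of a color $b_0\in\cS$ for the origin and, for each $x\in X$, a probability vector $\pi(x)=(\pi_b(x))_{b\in\cS}$. For $\sigma\subseteq\cA$ let $\pi_\sigma(x)=\sum_{b:(f(x),b)\in\sigma}\pi_b(x)$. Define
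\[
\den_\Pi(f,\pi)=\one[(f(0),b_0)\in\sigma_0]\cdot\E_{x\in X^q}\prod_{i=1}^\ell\pi_{\sigma_i}(L_i(x)),
\]
and extend this linearly to statistics.

Fix $d$ and $\zeta$, and put $\delta=\delta_d(\zeta)$ and $r=\lceil4/\delta^2\rceil$. A \emph{wave} is one of the five functions $0$, $\pm\cos(2\pi s/p^d)$, $\pm\sin(2\pi s/p^d)$ of $s\in\Z/p^d\Z$. A \emph{recipe} $c$ consists of a color $b_0$ and $r$ triples $(a_j,b_j,w_j)$, where $(a_j,b_j)\in\cA$ and $w_j$ is a wave. There are $|\cS|(5|\cA|)^r$ recipes.

Given a recipe $c$ and a map $P=(P_1,\dots,P_r):X\to(\Z/p^d\Z)^r$, let $\pi^0(x)$ be the uniform probability vector, and let
\[
\pi^j(x)=\proj\Big(\pi^{j-1}(x)+\tfrac{\delta}{2}\,\one[f(x)=a_j]\,w_j(P_j(x))\,e_{b_j}\Big).
\]
Here $e_b$ is a standard basis vector of $\mathbb{R}^{\cS}$, and $\proj$ is Euclidean projection onto the set of probability vectors. Write $\pi[P,c]$ for the soft coloring given by $b_0$ and $\pi^r$. Note that $\pi^r(x)$ is determined by $c$, $f(x)$ and $P(x)$.

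\begin{prop}\label{prop:boost}
Let $\Lambda$ be a $(q,d)$-statistic over $\cA$ of norm at most $1$.
\begin{enumerate}
\item For every coloring $g$ there are a recipe $c$ and a map $P$ of degree at most $d$ such that $|\Lambda(f,g)-\Lambda(f,\pi[P,c])|\le q|\cA|\zeta$.
\item For every soft coloring $\pi$ there is a coloring $g$ with $\Lambda(f,g)\ge\Lambda(f,\pi)-q^2/|X|$.
\end{enumerate}
\end{prop}

\section{Main results}

We first prove the extension theorem, which does not use the inverse theorem. We then derive the upper bounds from it, and end with the lower bounds.

\subsection{Extending polynomials from a random subspace}

Let $\Sigma$ be a finite abelian group. A \emph{family of degree $d$} over $\Sigma$ assigns to each vector space $X$ a group $\cC(X)$, under pointwise addition, of maps $X\to\Sigma$ of degree at most $d$. We require that $g\circ M\in\cC(Y)$ whenever $g\in\cC(X)$ and $M:Y\to X$ is linear. In particular, members can be restricted to a subspace, and they can be extended from a subspace by composing with a projection.

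By Newton's interpolation formula, a map of degree at most $d$ on $\F^u$ is determined by its derivatives of order at most $d$ along the coordinate directions at $0$. Therefore
\begin{equation}\label{eq:count}
|\cC(\F^u)|\le|\Sigma|^{\binom{u+d}{d}}\le|\Sigma|^{(u+1)^d}.
\end{equation}

A \emph{score of arity $t$} on $V$ is any function $\Phi(M,G)\in[0,1]$ of a linear map $M:\F^t\to V$ and a map $G:\F^t\to\Sigma$. For a subspace $X\le V$ and $g\in\cC(X)$, put
\[
\Phi_X(g)=\E_{M:\F^t\to X}\Phi(M,g\circ M),\qquad\opt(X)=\max_{g\in\cC(X)}\Phi_X(g),
\]
where $M$ is a random linear map. For $X\le Y\le V$, let $\loss(X,Y)$ be the least $\kappa\ge0$ such that every $g\in\cC(X)$ has an extension $\tilde g\in\cC(Y)$ with $\Phi_Y(\tilde g)\ge\Phi_X(g)-\kappa$. For $X\le Y\le Z$ we clearly have
\begin{equation}\label{eq:triangle}
\opt(X)\le\opt(Y)+\loss(X,Y),\qquad\loss(X,Z)\le\loss(X,Y)+\loss(Y,Z).
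\end{equation}
Define $\beta_0=1$ and $\beta_d=d\beta_{d-1}+1$, so that $\beta_d\le3\cdot d!$.

\begin{theorem}\label{thm:ext}
For every $d\ge0$ there is an integer $C_d\ge8$ such that the following holds for every integer $\lambda\ge1$. Let $\cC$ be a family of degree $d$ over a group of order at most $2^\lambda$, and let $\Phi$ be a score of arity at most $\lambda$ on $V$. If $C_d\lambda^{\beta_d}\le k\le\dim V$, then a random $k$-dimensional subspace $W$ satisfies
\[
\E_W\loss(W,V)\le2^{-\lambda}.
\]
\end{theorem}

We first treat hyperplanes. For a family $\cC$ of degree $d\ge1$, define its \emph{derived family} over the group $\Sigma^{\F}$ by
\[
\cC'(X)=\big\{x\mapsto(G(x,z))_{z\in\F}\ :\ G\in\cC(X\times\F),\ G(\cdot,0)=0\big\}.
\]
These sets are groups and are closed under composition with linear maps. Each coordinate $G(x,z)=D_{(0,z)}G(x,0)$ has degree at most $d-1$ in $x$. So $\cC'$ is a family of degree $d-1$. We write $\opt'$ and $\loss'$ for the corresponding quantities.

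\begin{lemma}\label{lem:step}
Let $1\le u<j$. Suppose that for every score of arity $t$ for $\cC'$ on a $j$-dimensional space, the expected loss from a random $u$-dimensional subspace is at most $\kappa$. Let $\Phi$ be a score of arity $t$ for $\cC$ on a space $Y$ of dimension $j+1$, and let $H$ be a random $j$-dimensional subspace of $Y$. Then
\[
\E_H\loss(H,Y)\le\kappa+2^{t+1-u/2}+9\,|\cC(\F^u)|\,2^{-(j-u)/2}.
\]
\end{lemma}

\begin{proof}
For each $H$, let $g_H\in\cC(H)$ be a map that loses the most on extension, and let $s_H$ be the best score of an extension of $g_H$ to $Y$. Thus $\loss(H,Y)=\max\{0,\Phi_H(g_H)-s_H\}$.

For a $u$-dimensional subspace $U\le Y$, a map $R\in\cC(U)$ and a vector $v\in Y\setminus U$, define
\[
\varphi_{U,R}(v)=\max\{\Phi_{U+\F v}(G):G\in\cC(U+\F v),\ G|_U=R\}.
\]
Set $\varphi_{U,R}(v)=0$ for $v\in U$. This function takes values in $[0,1]$, is constant on cosets of $U$, and is defined without reference to $H$. Now let $U$ be a random $u$-dimensional subspace of $H$, and abbreviate $\varphi=\varphi_{U,\,g_H|_U}$. We shall prove three statements.
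\begin{itemize}
\item[\bf(1)] For every $H$, \ $\E_U\E_{v\in H}\varphi(v)\ge\Phi_H(g_H)-2^{t+1-u/2}-2^{u-j}$.
\item[\bf(2)] For every $H$ and every $v\in Y\setminus H$, \ $\E_U\varphi(v)\le s_H+\kappa$.
\item[\bf(3)] $\E_{H,U}\big|\E_{v\in H}\varphi(v)-\E_{v\in Y\setminus H}\varphi(v)\big|\le8\,|\cC(\F^u)|\,2^{-(j-u)/2}$.
\end{itemize}
By (1) and (2), for every $H$,
\[
\loss(H,Y)\le\kappa+2^{t+1-u/2}+2^{u-j}+\E_U\Big|\E_{v\in H}\varphi(v)-\E_{v\in Y\setminus H}\varphi(v)\Big|.
\]
Averaging over $H$ and applying (3) then gives the lemma.

\paragraph{Proof of (1).}
If $v\in H\setminus U$, the restriction of $g_H$ to $U+\F v$ is one of the candidates in the definition of $\varphi(v)$. So $\varphi(v)\ge\Phi_{U+\F v}(g_H)$. The event $v\in U$ has probability at most $2^{u-j}$. Conditioned on its failure, $U+\F v$ is a random $(u+1)$-dimensional subspace of $H$. Now apply Proposition~\ref{prop:sample} to the function $M\mapsto\Phi(M,g_H\circ M)$, identifying linear maps $\F^t\to H$ with elements of $H^t$.

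\paragraph{Proof of (2).}
Let $X\le H$, and identify $X+\F v$ with $X\times\F$. The map $x+zv\mapsto g_H(x)$ is one extension of $g_H|_X$ in $\cC(X+\F v)$. Since this set is a group, the extensions are exactly the maps
\begin{equation}\label{eq:extensions}
x+zv\longmapsto g_H(x)+Q(x)_z,\qquad Q\in\cC'(X).
\end{equation}
A random linear map $\F^t\to X+\F v$ has the form $M+\mu v$, where $M:\F^t\to X$ and $\mu:\F^t\to\F$ are independent random linear maps. Define a score of arity $t$ for $\cC'$ on $H$ by
\[
\Phi'(M,G)=\E_\mu\Phi\big(M+\mu v,\ a\mapsto g_H(Ma)+G(a)_{\mu(a)}\big).
\]
Then $\Phi'_X(Q)$ equals the $\Phi_{X+\F v}$-score of the map~\eqref{eq:extensions}. Taking $X=H$ gives $\opt'(H)=s_H$, and taking $X=U$ gives $\opt'(U)=\varphi(v)$. The score $\Phi'$ does not depend on $U$. So by~\eqref{eq:triangle} and the hypothesis,
\[
\E_U\varphi(v)\le s_H+\E_U\loss'(U,H)\le s_H+\kappa.
\]

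\paragraph{Proof of (3).}
We may choose $U$ first, and then choose $H/U$ as a random subspace of $Y/U$ of dimension $j-u$. Fix $U$ and $R\in\cC(U)$. Proposition~\ref{prop:sample}, with $t=1$ in the space $Y/U$, gives
\[
\E_H\Big|\E_{v\in H}\varphi_{U,R}(v)-\E_{v\in Y}\varphi_{U,R}(v)\Big|\le4\cdot2^{-(j-u)/2}.
\]
Replacing the average over $Y$ by the average over $Y\setminus H$ multiplies the difference by $p/(p-1)\le2$. However $g_H$ depends on $H$, its restriction to $U$ is one of the maps $R\in\cC(U)$. Summing over $R$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We use induction on $d$. If $d=0$, the family consists of constants, so $\loss(W,V)\le\sum_{\sigma\in\Sigma}|\Phi_W(\sigma)-\Phi_V(\sigma)|$. By Proposition~\ref{prop:sample} the expectation is at most $2^{2\lambda+1-k/2}$, which is at most $2^{-\lambda}$ for $k\ge8\lambda$.

Let $d\ge1$. Choose a random chain $W=W_k<W_{k+1}<\dots<W_n=V$ with $\dim W_j=j$, and let $\ell_j=\E\loss(W_j,W_{j+1})$. Given $W_{j+1}$, the space $W_j$ is a random hyperplane in it, so Lemma~\ref{lem:step} applies.

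Take any integer $i\ge\lambda$ and set $u=C_{d-1}(pi+2)^{\beta_{d-1}}$. The group $\Sigma^{\F}$ has order at most $2^{pi}$. So for $j>u$ the induction hypothesis, with parameter $pi+2$, allows $\kappa=2^{-i-2}$. Since $u\ge16i+16$ and $t\le i$, the second term in the lemma is at most $2^{-i-2}$. By~\eqref{eq:count}, the third term is at most $2^{-i-1}$ once
\[
j\ge u+2i(u+1)^d+2i+10.
\]
The right side is at most $Bi^{\beta_d}$ for an integer $B=B(p,d)$. We conclude that $\ell_j\le2^{-i}$ whenever $i\ge\lambda$ and $j\ge Bi^{\beta_d}$.

Suppose that $k\ge Bm^{\beta_d}$ for an integer $m\ge\lambda$. Group the indices $j$ by the integer $i$ with $Bi^{\beta_d}\le j<B(i+1)^{\beta_d}$. By~\eqref{eq:triangle},
\[
\E\loss(W,V)\le\sum_{j\ge k}\ell_j\le\sum_{i\ge m}B(i+1)^{\beta_d}2^{-i}=O_{p,d}(2^{-m/2}).
\]
This is at most $2^{-\lambda}$ when $m$ is a sufficiently large constant multiple of $\lambda$.
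\end{proof}

\subsection{Optimizing over colorings}

Let $\Lambda$ be a statistic over $\cA=\cR\times\cS$, and let $f:V\to\cR$. For a subspace $X\le V$ define
\[
\val(X)=\max_{g:X\to\cS}\Lambda(f|_X,g).
\]

\begin{theorem}\label{thm:opt}
For every $d\ge1$ there is $C=C(p,d)$ such that the following holds. Let $\Lambda$ be a $(q,d)$-statistic of norm at most $1$, let $0<\eta\le1$, and let $\delta=\delta_d\big(\eta/(8q|\cA|)\big)$. Then $\val(V)$ can be estimated to within $\eta$, with probability at least $2/3$, by at most $\delta^{-C}$ non-adaptive queries to $f$.

Moreover, a random subspace $W$ of any given dimension at least $\delta^{-C}$ satisfies $|\val(W)-\val(V)|\le\eta$ with probability at least $2/3$.
\end{theorem}

\begin{proof}
Note that $1/\delta\ge8q|\cA|/\eta\ge8$. If $|V|<8q^2/\eta$ we read all of $f$, so assume otherwise.

Use the recipes of Section~\ref{sec:recipes} with $\zeta=\eta/(8q|\cA|)$, and index them by the elements of a cyclic group $\Z/N\Z$. Put $\Sigma=(\Z/p^d\Z)^r\times\Z/N\Z$. Let $\cC(X)$ consist of the pairs $(P,c)$ in which $P:X\to(\Z/p^d\Z)^r$ has degree at most $d$ and $c$ is constant. This is a family of degree $d$ over $\Sigma$. Define
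\[
\sval(X)=\max_{(P,c)\in\cC(X)}\Lambda(f|_X,\pi[P,c]).
\]
Let $\lambda=\lceil\log_2|\Sigma|\rceil+q+\lceil\log_2(160/\eta)\rceil$, so that $\lambda=O_{p,d}(\delta^{-3})$. Let $k=C_d\lambda^{\beta_d}$. Let $W$ be a random $k$-dimensional subspace, or $W=V$ if $n<k$. We show the following.
\begin{itemize}
\item[\bf(1)] $|\val(X)-\sval(X)|\le\eta/8$ for every subspace $X$ with $|X|\ge8q^2/\eta$.
\item[\bf(2)] $|\sval(W)-\sval(V)|\le\eta/4$ with probability at least $0.9$.
\item[\bf(3)] Given $W$, one can estimate $\sval(W)$ to within $\eta/4$, with probability at least $0.9$, by $O(q\eta^{-2}\lambda(k+1)^d)$ non-adaptive queries.
\end{itemize}
These give the estimator, since the bound in (3) is $\delta^{-O_{p,d}(1)}$. The proof of (2) works for every larger $k$ as well, and $p^k\ge8q^2/\eta$. So (2), together with (1) for $X=V$ and $X=W$, gives the last assertion.

\paragraph{Proof of (1).}
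The two inequalities are the two parts of Proposition~\ref{prop:boost}.

\paragraph{Proof of (2).}
We may assume $n\ge k$. Identify a form $L$ in $q$ variables with its coefficient vector in $\F^q$, and a tuple $x\in V^q$ with a linear map $M:\F^q\to V$, so that $L(x)=M(L)$.

Given $M$ and a map $G:\F^q\to\Sigma$, read a recipe $c$ from the second coordinate of $G(0)$. For each form $L$, compute a probability vector by the recipe $c$ from the symbol $f(M(L))$ and the first coordinate of $G(L)$. Substitute these vectors into
\[
Z(M,G)=\sum_\Pi\alpha_\Pi\,\one[(f(0),b_0)\in\sigma_0]\prod_i\pi_{\sigma_i}(M(L_i)).
\]
Then $|Z|\le1$, so $\Phi=(1+Z)/2$ is a score of arity $q$. It satisfies $2\Phi_X(P,c)-1=\Lambda(f|_X,\pi[P,c])$ for all $(P,c)\in\cC(X)$. Hence $\sval(X)=2\opt(X)-1$.

By Theorem~\ref{thm:ext} and Markov's inequality, $\opt(W)\le\opt(V)+20\cdot2^{-\lambda}$ with probability at least $0.95$. For the other direction, restrict an optimal member of $\cC(V)$ to $W$. Since $2^{q+1-k/2}\le2^{-\lambda}$, Proposition~\ref{prop:sample} and Markov's inequality give $\opt(W)\ge\opt(V)-20\cdot2^{-\lambda}$ with probability at least $0.95$. Finally, $40\cdot2^{-\lambda}\le\eta/4$.

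\paragraph{Proof of (3).}
One trial picks a pattern $\Pi$ with probability $|\alpha_\Pi|$, and returns $0$ with the remaining probability. It then picks $x\in W^q$ and queries $f$ at $0$ and at the points $L_i(x)$. From these answers we can compute, for \emph{every} $(P,c)\in\cC(W)$, the number
\[
\operatorname{sign}(\alpha_\Pi)\,\one[(f(0),b_0)\in\sigma_0]\prod_i\pi[P,c]_{\sigma_i}(L_i(x))\in[-1,1].
\]
Its expectation is $\Lambda(f|_W,\pi[P,c])$. By~\eqref{eq:count} there are at most $2^{\lambda(k+1)^d}$ pairs $(P,c)$. By Hoeffding's inequality and the union bound, after $O(\eta^{-2}\lambda(k+1)^d)$ trials all the empirical means are accurate to within $\eta/4$, with probability at least $0.9$. We output the largest of them.
\end{proof}

\subsection{Pointwise operations and distance estimation}

Let $\cP_i$ be a property of $\cS_i$-valued functions for $1\le i\le m$. Let $\cS=\cS_1\times\dots\times\cS_m$, let $\Gamma:\cS\to\cR$, and put $\cP=\Gamma(\cP_1,\dots,\cP_m)$ and $\cA=\cR\times\cS$.

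\begin{theorem}\label{thm:main}
Fix $n$, and suppose that each $\cP_i$ has a $(q,d,\rho)$-separator at distance $\eps/4m$. Then $\cP$ has a non-adaptive $\eps$-estimator making at most $\delta^{-C}$ queries, where
\[
\delta=\delta_d\Big(\frac{\eps\rho^2}{160\,mq\,|\cA|}\Big)\qquad\text{and}\qquad C=C(p,d,m).
\]
\end{theorem}

\begin{proof}
Let $(\Lambda_i,\theta_i)$ be the separators. Put $\tau=\eps\rho/4m$ and $Y_i=\{\theta_i,\theta_i-\tau,\theta_i-2\tau,\dots\}\cap[-1,1]$. For $y\in Y_1\times\dots\times Y_m$ and a coloring $g=(g_1,\dots,g_m)$, define
\[
\Psi_y(f,g)=\Pr_x[f(x)\ne\Gamma(g(x))]+\rho^{-2}\sum_{i=1}^m(\Lambda_i(g_i)-y_i)^2.
\]
The first term is the density of a pattern with one form. So $\Psi_y$ is a $(2q,d)$-statistic over $\cA$ of norm at most $5m/\rho^2$. We claim that
\begin{equation}\label{eq:penalty}
\Big|\min_y\min_g\Psi_y(f,g)-\dist(f,\cP)\Big|\le\eps/4.
\end{equation}

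For the upper bound, choose $g_i\in\cP_i$ so that $\Gamma(g)$ is a nearest member of $\cP$ to $f$. Since $-1\le\Lambda_i(g_i)\le\theta_i$, some $y_i\in Y_i$ lies within $\tau$ of $\Lambda_i(g_i)$. The second term of $\Psi_y$ is then at most $m\tau^2/\rho^2\le\eps/4$.

For the lower bound, take any $y$ and $g$. If some $g_i$ is $\frac{\eps}{4m}$-far from $\cP_i$, then $\Lambda_i(g_i)-y_i\ge\rho$, and so $\Psi_y\ge1\ge\dist(f,\cP)$. Otherwise $\Gamma(g)$ is within $\eps/4$ of $\cP$, and the first term is at least $\dist(f,\cP)-\eps/4$. This proves~\eqref{eq:penalty}.

Apply Theorem~\ref{thm:opt} to $-\rho^2\Psi_y/5m$ with $\eta=\eps\rho^2/10m$. It estimates $\min_g\Psi_y(f,g)$ to within $\eps/2$. There are at most $(3/\tau)^m\le\delta^{-m}$ choices of $y$. Taking the median of $O(m\log(1/\delta))$ runs for each makes all the estimates correct with probability at least $2/3$. We output the smallest.
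\end{proof}

\begin{theorem}\label{thm:closure}
Let $\cP_1,\dots,\cP_m$ be testable. Suppose that they are affine-invariant, or that $p=2$ and they are linear-invariant. Then $\Gamma(\cP_1,\dots,\cP_m)$ is estimable, and hence testable, for every $\Gamma$.
\end{theorem}

\begin{proof}
Given $\eps$, apply Proposition~\ref{prop:sep} to an $\frac{\eps}{4m}$-tester for each $\cP_i$. For all large $n$ this gives separators whose parameters do not depend on $n$, and Theorem~\ref{thm:main} applies. For the finitely many remaining $n$, read the whole input.
\end{proof}

In particular, the tolerance hypothesis in the set-difference criterion of~\cite{CSX11} holds automatically for these properties.

If a property is defined by requiring finitely many patterns to have density zero, the average of their densities is a separator with $\theta=0$. The bounds quoted after Fact~\ref{fact:inv} therefore give the following.

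\begin{cor}\label{cor:patterns}
Let each $\cP_i$ be defined by forbidding finitely many patterns of complexity at most $d$. Suppose that in every function $\frac{\eps}{4m}$-far from $\cP_i$, one of these patterns has density at least $\rho$. Then $\Gamma(\cP_1,\dots,\cP_m)$ has an $\eps$-estimator making
\[
(2/\eps\rho)^{O(1)}\ \text{ queries if }d\le2,\qquad\exp\big(\log^{O(1)}(3/\eps\rho)\big)\ \text{ queries if }d<p.
\]
The constants depend only on $p$, $d$, $\Gamma$ and the patterns.
\end{cor}

\begin{remark}\label{rem:poly}
An operand that is the class of polynomials of degree at most $D$ needs neither a separator nor the inverse theorem in degree $D$. In the proof of Theorem~\ref{thm:opt}, add such operands as further coordinates of the family $\cC$, and use Proposition~\ref{prop:boost} with the tuple consisting of $f$ and these polynomials in place of $f$. The same argument then estimates the maximum over both the polynomials and the coloring, with an exponent that also depends on $D$. In the proof of Theorem~\ref{thm:main}, omit the penalty terms of these operands.
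\end{remark}

Over $\F_2$, triangle-freeness forbids $f(x)=f(y)=f(x+y)=1$, and $(1,0,0)$-freeness forbids exactly one of these three values being $1$. Both are defined by patterns of complexity one. A function $\eps$-far from the first has triangle density at least $(\eps/3)^{O(1)}$, by the removal lemma of Fox and Lov\'asz~\cite{FL17}. A function $\eps$-far from the second has forbidden density $\Omega(\eps^2)$~\cite{CSX11}. Corollary~\ref{cor:patterns} and Remark~\ref{rem:poly} now give the examples from the introduction.

\begin{cor}
Let $p=2$, and fix $m$, $D$ and $\Gamma$. Suppose that each $\cP_i$ is triangle-freeness, $(1,0,0)$-freeness, or the class of polynomials of some degree at most $D$. Then $\Gamma(\cP_1,\dots,\cP_m)$ has an $\eps$-estimator making $\poly(1/\eps)$ queries.
\end{cor}

\subsection{Lower bounds on the blowup}

Throughout this section $p=2$. Proposition~\ref{prop:sep} loses an exponential factor, and we show that some exponential loss is necessary. We follow an idea of Fischer and Fortnow~\cite{FF06}: the input carries a certificate that helps a tester, but is cheap to erase. The underlying hard problem is testing Fourier dimension~\cite{GOSSW11}.

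For $h:V\to\F_2$, let $\inv(h)=\{y:D_yh=0\}$, which is a subspace. Let $\cQ_r$ be the set of pairs $(f,w):V\to\F_2^2$ such that
\[
\deg w\le3,\qquad\operatorname{codim}\inv(w)\le r,\qquad\inv(w)\subseteq\inv(f).
\]
This property is affine-invariant.

\begin{theorem}\label{thm:lower}
For odd $r\ge3$, the property $\cQ_r$ has an $\eps$-tester making $\poly(r/\eps)$ queries. For large $n$, every $\frac1{10}$-estimator for $\cQ_r$ makes $\Omega(2^{r/2})$ queries. So does every $\frac25$-tester for the projection of $\cQ_r$ to its first coordinate.
\end{theorem}

\begin{proof}
\emph{The tester.} First run the low-degree test of~\cite{AKKLR05}, to reject with probability $0.9$ if $w$ is $\min\{\eps/2,1/200\}$-far from degree $3$. We may then assume that $w$ is closer than this to a polynomial $w^*$ of degree at most $3$. The value $w^*(x)$ is the sum of the other $15$ values of $w^*$ on a random four-dimensional cube through $x$, and each of those points is uniform. So a majority vote computes $w^*(x)$ with error probability $\gamma$ from $O(\log(1/\gamma))$ queries. Put $I=\inv(w^*)$ and $k=r+2$.

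In one round, pick a random linear map $A:\F_2^k\to V$ and random points $y_1,\dots,y_s$. Interpolate each cubic $a\mapsto w^*(y_j+Aa)$ from $O(k^3)$ values, and compute
\[
K=\{a:w^*(y_j+Aa)=w^*(y_j)\text{ for all }j\}.
\]
If $|K|<4$, reject. Otherwise pick a random nonzero $a\in K$ and a random $x\in V$, and reject if $f(x)\ne f(x+Aa)$. We run $O(1/\eps)$ rounds.

If $Aa\notin I$, then $D_{Aa}w^*$ is a nonzero polynomial of degree at most $2$, so it is nonzero on at least a quarter of $V$. Thus, with $s=O(k+\log(1/\eps))$ and $\gamma=1/\poly(r/\eps)$, we have $K=A^{-1}(I)$ in all rounds with probability at least $0.9$. It suffices to analyze the rounds with this value of $K$.

Members of $\cQ_r$ pass every round. Suppose that $(f,w)$ is $\eps$-far from $\cQ_r$. If $\operatorname{codim}I>r$, then the map $\F_2^k\to V/I$ induced by $A$ has rank above $r$ with probability at least $1/2$, and in that case $|K|\le2$. If $\operatorname{codim}I\le r$, then $f$ is $\eps/2$-far from every function constant on cosets of $I$. Given the induced map and $a$, the vector $Aa$ is uniform in $I$. On a coset where $f$ has mean $\nu$, the round rejects with probability $2\nu(1-\nu)\ge\min\{\nu,1-\nu\}$. In both cases a round rejects with probability at least $\eps/2$.

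\medskip\noindent
\emph{The lower bound.} We compare two distributions on inputs $(f,0)$.

In the first, $f$ is uniformly random. At most $2^{nr+2^r}$ functions have $\operatorname{codim}\inv\le r$. So with probability $1-o(1)$ as $n\to\infty$, the function $f$ is $0.49$-far from all of them.

In the second, $f=G\circ B$, for a random function $G:\F_2^r\to\F_2$ and a random linear map $B:V\to\F_2^r$. The cubic $w_0=x_1(x_2x_3+\dots+x_{r-1}x_r)$ has $\inv(w_0)=\{0\}$ and is nonzero on less than a quarter of $\F_2^r$. With probability $1-o(1)$ the map $B$ is onto. Then $(f,w_0\circ B)\in\cQ_r$, so $f$ lies in the projection and $\dist((f,0),\cQ_r)\le1/4$.

Either algorithm in the statement therefore distinguishes the two distributions with advantage $1/3-o(1)$. Fix its coins, and let it make $s$ distinct queries. Each answer string determines the queries. These have distinct images under $B$ with probability at least $1-s^22^{-r}$. So under the second distribution each answer string has probability at least $(1-s^22^{-r})2^{-s}$, while under the first it has probability $2^{-s}$. The advantage is thus at most $s^22^{-r}$, which gives $s=\Omega(2^{r/2})$.
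\end{proof}

Finally we consider the closures from~\cite{CSX11}, in which any number of members of a property may be combined. The proof is in Appendix~\ref{app:unbounded}.

\begin{prop}\label{prop:unbounded}
Let $\cP$ consist of the indicator functions of affine subspaces of $\F_2^n$ of codimension $\lfloor n/4\rfloor$. Then $\cP$ is testable, but neither its closure under sums nor its closure under disjunctions is testable.
\end{prop}

\section{Concluding remarks}

A fixed pointwise operation never destroys the testability of a linear-invariant property over $\F_2$. For properties defined by finitely many patterns, the inverse theorem is the only step in our argument that may cost more than a polynomial. It enters only through Proposition~\ref{prop:boost}, so any improvement to $\delta_d$ carries over directly. It would be interesting to know whether it can be avoided altogether, as it is for the operands in Remark~\ref{rem:poly}.

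For arbitrary testers the true cost of estimation remains open. Theorem~\ref{thm:lower} shows that it can be exponential in a power of the cost of testing. Is a single exponential always enough? Since our example relies on adaptivity, one may also ask whether non-adaptive testers admit a subexponential bound.

Lastly, we have counted only queries. The estimator searches through all polynomial witnesses on a subspace, which takes time exponential in its query bound. We do not know when this search can be made efficient.

\appendix

\section{Proof of Proposition~\ref{prop:sep}}

View the tester as a distribution over decision trees of depth at most $q$ that never repeat a query. Run it on $h\circ A$, where $h$ is the input and $A$ is a random invertible linear or affine map, according to the invariance of $\cP$. Its guarantees are unchanged.

A leaf prescribes values at distinct points $z_1,\dots,z_\ell$ with $\ell\le q$. Choose a basis $v_1,\dots,v_j$ of their span. In the linear case, $Az_i$ is a linear form in $Av_1,\dots,Av_j$. Distinct nonzero points give distinct nonzero forms, which over $\F_2$ are non-proportional. A query at $0$ is recorded by $\sigma_0$.

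In the affine case, write $Az=x_0+A'z$. Then $Az_i$ is a form in $x_0,A'v_1,\dots,A'v_j$ with coefficient $1$ on $x_0$, so these forms are again nonzero and pairwise non-proportional.

In both cases the leaf defines a pattern $\Pi$ of size $q+1$. Its complexity is at most $q$, as we see by placing each form in its own class. The vectors substituted into the forms are within statistical distance $p^{q-n}$ of uniform. So the leaf is reached with probability within $p^{q-n}$ of $\den_\Pi(h)$.

Sum these densities over the rejecting leaves of a tree, and average over the trees. This gives a statistic $\Lambda^*$ of norm at most $|\cR|^q$, which differs from the rejection probability by at most $|\cR|^qp^{q-n}$. For large $n$ this error is at most $1/12$. Then $\Lambda^*\le5/12$ on $\cP$, and $\Lambda^*\ge7/12$ on $\eps$-far functions. Dividing by $|\cR|^q$ gives the separator. \qed

\section{Proof of Proposition~\ref{prop:sample}}

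The bound is trivial if $k<2t$, so assume $k\ge2t$. Let $\mu$ be the mean of $\psi$ on $V^t$. Then
\[
\E_W\Big(\E_{x\in W^t}\psi(x)-\mu\Big)^2=\E_W\ \E_{x,x'\in W^t}(\psi(x)-\mu)(\psi(x')-\mu).
\]
The $2t$ vectors in $(x,x')$ are linearly independent with probability at least $1-p^{2t-k}$. Given this, they form a uniformly random independent tuple in $V$. The same is true of $2t$ vectors drawn uniformly from $V$, and for those the expectation of the product is zero.

The two distributions are therefore within statistical distance $p^{2t-k}\le2^{2t-k}$. The product lies in $[-1,1]$, so the displayed quantity is at most $2\cdot2^{2t-k}$. The Cauchy--Schwarz inequality completes the proof. \qed

\section{Proof of Proposition~\ref{prop:boost}}

\paragraph{Part 1.}
Set $b_0=g(0)$. We construct the triples and the maps $P_j$ one at a time. Given $\pi^{j-1}$, define for $(a,b)\in\cA$ the function
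\[
h_{a,b}(x)=\one[f(x)=a]\big(\one[g(x)=b]-\pi^{j-1}_b(x)\big)\in[-1,1].
\]
If all of these have $U^{d+1}$ norm below $\zeta$, we use the zero wave and the zero map in all remaining steps, which leaves the soft coloring unchanged.

Otherwise, Fact~\ref{fact:inv} gives a pair $(a_j,b_j)$, a map $P_j$ of degree at most $d$ and, after taking a real or imaginary part, a wave $w_j$ such that
\[
\E_xh_{a_j,b_j}(x)\,w_j(P_j(x))\ge\delta/2.
\]
Consider the potential $T_j=\E_x\|e_{g(x)}-\pi^j(x)\|_2^2$. Projection onto a convex set does not increase the distance to a point of that set. Hence
\[
T_j\le T_{j-1}-2\cdot\frac{\delta}{2}\cdot\frac{\delta}{2}+\frac{\delta^2}{4}=T_{j-1}-\frac{\delta^2}{4}.
\]
We have $T_0\le1$ and $r\ge4/\delta^2$. So either the process stops early or $T_r=0$. In both cases, all the functions $h_{a,b}$ formed from $\pi=\pi^r$ have norm below $\zeta$.

For $\sigma\subseteq\cA$, the difference $\one[(f(x),g(x))\in\sigma]-\pi_\sigma(x)$ equals $\sum_{(a,b)\in\sigma}h_{a,b}(x)$. It takes values in $[-1,1]$ and has $U^{d+1}$ norm at most $|\cA|\zeta$. In the product defining $\den_\Pi(f,g)$, replace the indicators by the functions $\pi_{\sigma_i}$ one at a time. By Fact~\ref{fact:vn}, each of the at most $q$ replacements changes the density by at most $|\cA|\zeta$. Summing over the patterns proves the claim.

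\paragraph{Part 2.}
Set $g(0)=b_0$, and for $x\ne0$ draw $g(x)$ independently from $\pi(x)$. For each pattern, the points $0,L_1(x),\dots,L_\ell(x)$ are distinct except with probability at most $\binom{q+1}{2}/|X|\le q^2/|X|$. When they are distinct, their colors are independent. Hence $|\E_g\Lambda(f,g)-\Lambda(f,\pi)|\le q^2/|X|$, and some $g$ does at least as well as the average. \qed

\section{Proof of Proposition~\ref{prop:unbounded}}\label{app:unbounded}

Let $c=\lfloor n/4\rfloor$, and call an affine subspace of codimension $c$ a \emph{flat}. If $2^{-c}>\eps/100$, then $n$ is bounded and the tester reads the whole input. Otherwise it samples $\lceil4/\eps\rceil$ points and accepts if all the values are $0$. Members of $\cP$ have density at most $\eps/100$, and $\eps$-far functions have density at least $\eps/2$, so this is an $\eps$-tester.

For each of the two closures we establish the following as $n\to\infty$.
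\begin{itemize}
\item[\bf(1)] Some distribution on the closure, restricted to any fixed number of distinct points, tends to the uniform distribution, uniformly in the choice of points.
\item[\bf(2)] Every member of the closure is within distance $o(1)$ of one of $2^{o(2^n)}$ fixed functions.
\end{itemize}
By (2) and the Chernoff bound, a random function is $1/3$-far from the closure with probability $1-o(1)$. By (1), a bounded number of queries, even adaptive ones, cannot distinguish it from a random member. So the closure is not testable.

\paragraph{Case 1.} Sums.

Each flat has an indicator of degree $c$. Each monomial of degree at most $c$ is the indicator of a disjoint union of flats. So the closure is the set of polynomials of degree at most $c$, which has $2^{o(2^n)}$ members. By interpolation, a random member is uniform on any $c+1$ distinct points.

\paragraph{Case 2.} Disjunctions.

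For (1), take the union of $N=\lceil2^c\ln2\rceil$ independent random flats. A flat contains a given point with probability $2^{-c}$, and two given points with probability at most $2^{-2c}$. So $j$ given points are all uncovered with probability
\[
\big(1-j2^{-c}+O(j^22^{-2c})\big)^N\longrightarrow2^{-j}.
\]
Inclusion--exclusion gives (1).

For (2), let $S$ be a union of flats. Start from $T=\emptyset$, and as long as one of these flats has at least $n^3$ points outside $T$, add it to $T$. This takes at most $2^n/n^3$ steps. There are $2^{O(n^2)}$ flats, so there are $2^{o(2^n)}$ possible sets $T$. It remains to show that $|S\setminus T|=o(2^n)$.

Each $x\in S\setminus T$ lies in a flat with fewer than $n^3$ points outside $T$. A suitable hyperplane of the flat through $x$ omits at least half of the other such points. Repeating this $O(\log n)$ times gives, for large $n$, an affine subspace of dimension greater than $0.7n$ whose only point outside $T$ is $x$.

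Every polynomial of degree at most $0.7n$ sums to zero over that subspace. So the values of such a polynomial on $T$ determine its values on $S$, and the restrictions of these polynomials to $S$ form a space of dimension at most $|T|$. On the other hand, these polynomials have codimension $o(2^n)$ among all functions, so that dimension is at least $|S|-o(2^n)$. Hence $|S\setminus T|=o(2^n)$. \qed

\end{document}
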